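\documentclass[12pt]{amsart}
\usepackage[scale=.82]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\tinf}{\underset{t\to\infty}{\longrightarrow}}

\title[Ancestral lineages and a reverse martingale]{A reverse martingale proof of the convergence of ancestral lineages in subcritical continuous-state branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the flow of subordinators that encodes a subcritical continuous-state branching process (CSBP), every individual has an ancestor at every past time. Foucart and M\"ohle proved that the positions of these ancestors, after a deterministic renormalisation, converge almost surely to the inverse of a drift-free subordinator. We give a short proof of their theorem in its full generality. An exponentially distributed individual has exponentially distributed ancestors. The likelihood ratio between two exponential starting laws is therefore an explicit reverse martingale, and its logarithm is an affine function of the renormalised lineage. L\'evy's downward theorem then replaces the invariant measures, the Tauberian theorem and the first passage times of the original argument. We also find the limit at the exceptional points left out of the original statement.
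\end{abstract}

\maketitle

\section{Introduction}

Bertoin and Le Gall \cite{BLG} described the genealogy of a continuous-state branching process (CSBP) by a flow of subordinators $(X_{s,t}(x),\,s\le t,\,x\ge0)$. The population is a half-line at each time, and $X_{s,t}(x)$ is the mass at time $t$ that descends from the individuals $[0,x]$ of time $s$. Foucart, Ma and Mallein \cite{FMM} read this genealogy backwards by means of the inverse flow
\begin{equation}\label{inverseflow}
\hat X_{s,t}(x):=\inf\{y\ge0:\ X_{-t,-s}(y)>x\},\qquad \hat X_t(x):=\hat X_{0,t}(x).
\end{equation}
Thus $\hat X_t(x)$ is the position at time $-t$ of the ancestor of the present individual $x$. The process $(\hat X_t(x),t\ge0)$, called the \textit{ancestral lineage} of $x$, is the Siegmund dual of the CSBP. For duals of branching processes with a discrete state space, see Li et al.\ \cite{LPLG} and Pakes \cite{Pakes}.

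Let $v_t$ be the Laplace exponent of $X_{0,t}$. In the subcritical case, Foucart and M\"ohle \cite{FM} showed that $v_t(\lambda)\hat X_t$ converges almost surely to the inverse of an explicit subordinator. Theirs is the only proof we know of. It starts from a correspondence between $\theta$-invariant measures of a stochastically monotone process and $\theta$-invariant functions of its dual. Bernstein's theorem and a computation with the generator provide such a measure, and hence a martingale $e^{-t}f_1(\hat X_t(x))$. As $f_1$ is known only through its Laplace transform, its growth is found with a Tauberian theorem. The convergence of the lineage is then extracted by using transience and inverting a regularly varying function. Finally, first passage times are used to regularise the limit in $x$.

The proof below needs none of these tools. We start the lineage from an exponential point with parameter $\lambda$. Its position $Z_t$ at time $t$ is then exponential with parameter $v_t(\lambda)$. Comparing with a second parameter $\theta<\lambda$ gives the likelihood ratio
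\[
c_t\exp\big((1-c_t)\,v_t(\lambda)Z_t\big),\qquad c_t:=v_t(\theta)/v_t(\lambda).
\]
This is a reverse martingale, so it converges. Since $c_t$ has a limit in $(0,1)$, the process $v_t(\lambda)Z_t$ converges too. Monotonicity in $x$ does the rest.

Both ingredients are known. The stability of exponential laws is due to Foucart, Ma and Mallein \cite[Theorem 3.5]{FMM}. The reverse martingale property of likelihood ratios is classical, and has been used to study entropy dissipation by Pavon \cite{Pavon}, Fontbona and Jourdain \cite{FJ} and Karatzas, Maas and Schachermayer \cite{KMS}. To our knowledge, the two have not been combined before. Taking the logarithm of an exponential martingale recalls the treatment of supercritical processes, forward in time, by Heyde \cite{Heyde} and Grey \cite{Grey}. The extension to all $x$ by monotonicity and the identification of the limit by duality follow the outline of \cite{FM}, but no result of that paper is assumed.

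Section \ref{background} fixes the notation and collects the basic properties of the flow. The theorem is stated in Section \ref{results} and proved in Section \ref{proofs}. All references to \cite{FM} are to the arXiv version of December 2020.

\section{Background on CSBPs and their flows}\label{background}

Throughout, the branching mechanism is
\[
\Psi(u)=\frac{\sigma^2}{2}u^2+\gamma u+\int_0^\infty(e^{-ux}-1+ux)\,\pi(\ddr x),\qquad u\ge0,
\]
where $\gamma=\Psi'(0+)>0$, $\sigma\ge0$ and $\int_0^\infty(x\wedge x^2)\pi(\ddr x)<\infty$. As in \cite{FM}, the linear case $\sigma=0$, $\pi=0$ is excluded. Hence $\Psi(u)/u$ is non-decreasing on $(0,\infty)$, is strictly larger than $\gamma$, and tends to $\gamma$ as $u\downarrow0$. For $\theta\in(0,\infty)$ and $t\ge 0$, define $v_t(\theta)\in(0,\theta]$ by
\begin{equation}\label{v}
\int_{v_t(\theta)}^{\theta}\frac{\ddr u}{\Psi(u)}=t.
\end{equation}
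The map $t\mapsto v_t(\theta)$ is continuous and decreases to $0$. Under Grey's condition
\begin{equation}\label{grey}
\int^\infty\frac{\ddr u}{\Psi(u)}<\infty,
\end{equation}
the limit $v_t(\infty):=\lim_{\theta\to\infty}v_t(\theta)$ is finite for $t>0$ and satisfies \eqref{v} with $\theta=\infty$.

The flow of \cite{BLG} has the following properties.
\begin{enumerate}
\item Each $X_{s,t}$ is a c\`adl\`ag subordinator, with $\mathbb E[e^{-\theta X_{s,t}(y)}]=e^{-yv_{t-s}(\theta)}$.
\item The parts of the flow before and after any given time are independent.
\item For $r\le s\le t$, one has $X_{r,t}=X_{s,t}\circ X_{r,s}$ almost surely.
\end{enumerate}
By definition \eqref{inverseflow}, the map $x\mapsto\hat X_t(x)$ is non-decreasing and right-continuous, and for all $x,y\ge0$,
\begin{equation}\label{duality}
\hat X_t(x)<y\ \Longrightarrow\ X_{-t,0}(y)>x\ \Longrightarrow\ \hat X_t(x)\le y.
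\end{equation}

We use the following basic facts from \cite[Lemma 3.3, Theorem 3.5, Proposition 3.6]{FMM}. For $0\le s\le t$,
\begin{equation}\label{cocycle}
\hat X_t=\hat X_{s,t}\circ\hat X_s\quad\text{almost surely.}
\end{equation}
For $x>0$, the lineage $(\hat X_t(x),t\ge0)$ is a time-homogeneous Markov process on $(0,\infty)$ started from $x$. Its semigroup $(Q_t)$ is Feller, and, as in \cite{FM}, lineages are taken with c\`adl\`ag paths. The next lemma is also from \cite{FMM}; we recall its proof.

\begin{lemma}\label{exponential}
Let $\mathcal E_\theta$ be the exponential law with parameter $\theta\in(0,\infty)$. Then $\mathcal E_\theta Q_t=\mathcal E_{v_t(\theta)}$.
\end{lemma}

\begin{proof}
Let $\xi$ have law $\mathcal E_\theta$ and be independent of the flow. By \eqref{duality}, for every $y>0$,
\[
\mathbb P\big(\hat X_t(\xi)<y\big)\le\mathbb P\big(X_{-t,0}(y)>\xi\big)=1-e^{-yv_t(\theta)}\le\mathbb P\big(\hat X_t(\xi)\le y\big).\qedhere
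\]
\end{proof}

Lastly, recall that a subordinator with Laplace exponent $\kappa$ has drift $\lim_{\theta\to\infty}\kappa(\theta)/\theta$. When the drift is zero, its L\'evy measure has total mass $\kappa(\infty)$. The subordinator is then compound Poisson if $\kappa(\infty)<\infty$, and strictly increasing otherwise; see \cite[Chapter 1]{Bertoin}.

\section{Results}\label{results}

For $\lambda\in(0,\infty)$, and also for $\lambda=\infty$ under \eqref{grey}, set
\[
\kappa_\lambda(\theta):=\exp\Big(\gamma\int_\lambda^\theta\frac{\ddr u}{\Psi(u)}\Big),\qquad\theta>0.
\]
Note that $\kappa_\lambda(0+)=0$, and that $\kappa_\lambda(\infty)$ is finite exactly when \eqref{grey} holds.

\begin{theorem}[Foucart and M\"ohle {\cite[Theorem 3.1]{FM}}]\label{main}
Let $\lambda\in(0,\infty)$. There is a process $(\hat W^\lambda(x),x\ge0)$ with non-decreasing left-continuous paths such that, almost surely,
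\[
v_t(\lambda)\hat X_t(x)\tinf\hat W^\lambda(x)\quad\text{for all }x\notin J^\lambda:=\{x>0:\ \hat W^\lambda(x+)>\hat W^\lambda(x)\}.
\]
Its right-continuous inverse $W^\lambda(y):=\inf\{x\ge0:\ \hat W^\lambda(x)>y\}$, $y\ge0$, is a drift-free subordinator with Laplace exponent $\kappa_\lambda$.
\begin{itemize}
\item[i)] If \eqref{grey} fails, the paths of $\hat W^\lambda$ are almost surely continuous.
\item[ii)] If \eqref{grey} holds, they are almost surely piecewise constant. Moreover, almost surely,
\[
v_t(\infty)\hat X_t(x)\tinf\hat W^\infty(x)\quad\text{for all }x\notin J^\infty,
\]
where $\hat W^\infty$ is the inverse of a compound Poisson process with Laplace exponent $\kappa_\infty$, and $J^\infty$ is its set of jumps.
\end{itemize}
\end{theorem}

At the boundary point we take $\hat W^\lambda(0):=\hat W^\lambda(0+)$, a choice that has no effect on $W^\lambda$. The few lines that deal with $x=0$ apply equally to the points of $J^\lambda$, and give the following complement.

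\begin{proposition}\label{everywhere}
Almost surely, $v_t(\lambda)\hat X_t(x)\to\hat W^\lambda(x+)$ as $t\to\infty$, for every $x\ge0$.
\end{proposition}

\section{Proofs}\label{proofs}

We first recall why likelihood ratios of a Markov process form a reverse martingale. This yields the convergence of the lineage of almost every individual (Lemma \ref{ae}), which is the heart of the proof. We then construct the limit for all individuals (Lemma \ref{construction}) and find its law (Lemma \ref{law}).

\subsection{Likelihood ratios of Markov processes}

Let $(Z_t,t\ge0)$ be the canonical realisation of a right-continuous Markov process on $(0,\infty)$ with semigroup $(Q_t)$. Write $\mathbf P_z$ for its law started from $z$, and $\mathbf P_\mu:=\int\mathbf P_z\,\mu(\ddr z)$.

\begin{lemma}\label{reverse}
Let $\mu$ and $\nu$ be probability measures such that, for every $t\ge0$, $\nu Q_t$ has a density $\ell_t$ with respect to $\mu Q_t$. If $(t,z)\mapsto\ell_t(z)$ is continuous, then $\ell_t(Z_t)$ converges $\mathbf P_\mu$-almost surely to a finite limit as $t\to\infty$.
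\end{lemma}

\begin{proof}
Set $\mathcal G_t:=\sigma(Z_s,s\ge t)$. An event $A\in\mathcal G_t$ has the form $\{(Z_{t+s})_{s\ge0}\in B\}$. By the Markov property,
\[
\mathbf E_\mu[\ell_0(Z_0)\mathbf 1_A]=\mathbf P_\nu(A)=\int\mathbf P_z(B)\,\nu Q_t(\ddr z)=\int\mathbf P_z(B)\,\ell_t(z)\,\mu Q_t(\ddr z)=\mathbf E_\mu[\ell_t(Z_t)\mathbf 1_A].
\]
Hence $\ell_t(Z_t)=\mathbf E_\mu[\ell_0(Z_0)\,|\,\mathcal G_t]$. L\'evy's downward theorem states that the conditional expectations of an integrable variable, given a decreasing family of $\sigma$-fields indexed by a countable subset of $\mathbb R$, converge almost surely and in $L^1$; see \cite[Theorem 7.23]{Kallenberg}. This gives the convergence along rational times, and right-continuity extends it to real times.
\end{proof}

\subsection{Application to the ancestral lineages}

Fix $\lambda\in(0,\infty)$. From now on we write $\kappa$, $\hat W$, $W$ and $J$ without the index $\lambda$. The only asymptotic estimate that we need is the following known limit (compare \cite[Lemma 4.14]{FM}).

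\begin{lemma}\label{ratio}
One has $v_t(\theta)/v_t(\lambda)\to\kappa(\theta)$ as $t\to\infty$, for all $\theta\in(0,\infty)$, and also for $\theta=\infty$ under \eqref{grey}.
\end{lemma}

\begin{proof}
By \eqref{v}, $\int_\lambda^\theta\frac{\ddr u}{\Psi(u)}=\int_{v_t(\lambda)}^{v_t(\theta)}\frac{\ddr u}{\Psi(u)}$. Both endpoints of the last integral tend to $0$, where $\Psi(u)\sim\gamma u$. So this integral equals $(1+o(1))\,\gamma^{-1}\log\big(v_t(\theta)/v_t(\lambda)\big)$.
\end{proof}

\begin{lemma}\label{ae}
For Lebesgue-almost every $x>0$, the process $v_t(\lambda)\hat X_t(x)$ converges almost surely to a finite limit.
\end{lemma}

\begin{proof}
Let $\mathbf P_x$ be the law of the lineage of $x$. Take $\mu=\mathcal E_\lambda$ and $\nu=\mathcal E_{\lambda/2}$, and set $c_t:=v_t(\lambda/2)/v_t(\lambda)\in(0,1)$. By Lemma \ref{exponential}, the density of $\nu Q_t$ with respect to $\mu Q_t$ is
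\[
\ell_t(z)=c_t\exp\big((1-c_t)\,v_t(\lambda)z\big)\ge c_t.
\]
By Lemma \ref{ratio}, $c_t\to c:=\kappa(\lambda/2)\in(0,1)$. By Lemma \ref{reverse}, $\ell_t(Z_t)$ converges $\mathbf P_\mu$-almost surely to some $L\in[c,\infty)$. Therefore
\[
v_t(\lambda)Z_t=\frac{\log\big(\ell_t(Z_t)/c_t\big)}{1-c_t}\tinf\frac{\log(L/c)}{1-c}\qquad\mathbf P_\mu\text{-almost surely.}
\]
Since $\mathbf P_\mu=\int_0^\infty\lambda e^{-\lambda x}\,\mathbf P_x\,\ddr x$, an event of full $\mathbf P_\mu$-probability has full $\mathbf P_x$-probability for almost every $x$.
\end{proof}

\begin{lemma}\label{construction}
There is a process $\hat W$ with finite, non-decreasing, left-continuous paths such that, almost surely, for all $x>0$,
\begin{equation}\label{sandwich}
\hat W(x)\le\liminf_{t\to\infty}v_t(\lambda)\hat X_t(x)\le\limsup_{t\to\infty}v_t(\lambda)\hat X_t(x)\le\hat W(x+).
\end{equation}
\end{lemma}

\begin{proof}
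By Lemma \ref{ae}, we may choose a deterministic countable dense set $D\subset(0,\infty)$ such that, almost surely, $w(d):=\lim_t v_t(\lambda)\hat X_t(d)$ exists and is finite for every $d\in D$. The function $w$ is non-decreasing. Set
\[
\hat W(x):=\sup\{w(d):\ d\in D,\ d<x\}\quad\text{for }x>0,\qquad\hat W(0):=\hat W(0+).
\]
This function is finite, non-decreasing and left-continuous, and $\hat W(x+)=\inf\{w(d):d\in D,\ d>x\}$. Now \eqref{sandwich} follows from $\hat X_t(d)\le\hat X_t(x)\le\hat X_t(d')$ for $d<x<d'$.
\end{proof}

Let $W$ be the right-continuous inverse of $\hat W$, a priori with values in $[0,\infty]$. As $\hat W$ is left-continuous,
\begin{equation}\label{inverse}
\hat W(x)\le y\iff W(y)\ge x\qquad(x>0,\ y\ge0).
\end{equation}

\begin{lemma}\label{law}
The process $W$ is a drift-free subordinator with Laplace exponent $\kappa$.
\end{lemma}

\begin{proof}
For $n\in\mathbb N$, the process $Y_n(y):=X_{-n,0}(y/v_n(\lambda))$ is a subordinator with Laplace exponent $v_n(\cdot)/v_n(\lambda)$. Let $y\ge0$ and $\varepsilon>0$. We combine \eqref{sandwich} with \eqref{duality}. If $x>W(y)$, then $\hat W(x)>y$, so $Y_n(y)\le x$ for large $n$. If $0<x<W(y)$, then $\hat W(x+)<y+\varepsilon$, so $Y_n(y+\varepsilon)>x$ for large $n$. Thus, almost surely,
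\begin{equation}\label{sandwichW}
\limsup_{n\to\infty}Y_n(y)\le W(y)\le\liminf_{n\to\infty}Y_n(y+\varepsilon).
\end{equation}

Fix $0=y_0\le y_1\le\dots\le y_k$ and $\theta_1,\dots,\theta_k>0$, and put $s_i:=\theta_i+\dots+\theta_k$. By Lemma \ref{ratio},
\[
\mathbb E\big[e^{-\sum_i\theta_iY_n(y_i)}\big]=\prod_{i=1}^k e^{-(y_i-y_{i-1})v_n(s_i)/v_n(\lambda)}\underset{n\to\infty}{\longrightarrow}\Phi:=\prod_{i=1}^k e^{-(y_i-y_{i-1})\kappa(s_i)}.
\]
Adding $\varepsilon$ to $y_1,\dots,y_k$ multiplies $\Phi$ by $e^{-\varepsilon\kappa(s_1)}$. Fatou's lemma, applied on both sides of \eqref{sandwichW} to variables with values in $[0,1]$, therefore gives
\[
e^{-\varepsilon\kappa(s_1)}\,\Phi\le\mathbb E\big[e^{-\sum_i\theta_iW(y_i)}\big]\le\Phi.
\]
Letting $\varepsilon\downarrow0$, we see that the expectation equals $\Phi$. For $k=1$ this reads $\mathbb E[e^{-\theta W(y)}]=e^{-y\kappa(\theta)}$. Hence $W(0)=0$ and, because $\kappa(0+)=0$, $W(y)<\infty$ almost surely. For general $k$, it shows that $(W(y_i))_{i\le k}$ has the Laplace transform of the partial sums of independent variables distributed as the $W(y_i-y_{i-1})$. So the right-continuous process $W$ is a subordinator with exponent $\kappa$.

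Finally, $\Psi(u)\ge u\Psi(\lambda)/\lambda$ for $u\ge\lambda$. It follows that $\kappa(\theta)\le(\theta/\lambda)^a$ for $\theta\ge\lambda$, with $a:=\gamma\lambda/\Psi(\lambda)<1$. The drift is therefore zero.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
The convergence at all $x\in(0,\infty)\setminus J$ follows from \eqref{sandwich}, and the point $x=0$ is covered by the proof of Proposition \ref{everywhere} below. The law of $W$ is given by Lemma \ref{law}.

i) If \eqref{grey} fails, then $\kappa(\infty)=\infty$ and $W$ is strictly increasing. A jump of $\hat W$ at $x>0$ would make $W$ constant on $[\hat W(x),\hat W(x+))$, so $\hat W$ is continuous. Likewise $W$ vanishes on $[0,\hat W(0+))$, so $\hat W(0+)=0$.

ii) If \eqref{grey} holds, then $b:=\kappa(\infty)<\infty$ and $W$ is compound Poisson. Let $\tau_1<\tau_2<\cdots$ be its jump times and $\tau_0:=0$. By \eqref{inverse}, $\hat W$ equals $\tau_i$ on $(W(\tau_{i-1}),W(\tau_i)]$, so it is piecewise constant. By Lemma \ref{ratio}, $v_t(\infty)/v_t(\lambda)\to b$. The last convergence in the theorem therefore holds with $\hat W^\infty:=b\hat W$ and $J^\infty=J$. This process is the inverse of $y\mapsto W(y/b)$, which is compound Poisson with Laplace exponent $\kappa/b=\kappa_\infty$. \qed

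\subsection*{Proof of Proposition \ref{everywhere}}
If \eqref{grey} fails, then $J$ is empty and only $x=0$ remains. By monotonicity and \eqref{sandwich}, $\limsup_t v_t(\lambda)\hat X_t(0)\le\hat W(0+)=0$.

If \eqref{grey} holds, then $v_1(\infty)<\infty$ and $X_{-1,0}$ is compound Poisson. Almost surely, every $x\ge0$ is thus the left endpoint of an interval $I=[x,x+\varepsilon)$ on which $\hat X_1$ is constant. By \eqref{cocycle}, $\hat X_t$ is constant on $I$ for all rational $t\ge1$. This extends to all real $t\ge1$: use first the right-continuity in $t$ at the positive rational points of $I$, and then the right-continuity in the space variable. Hence $v_t(\lambda)\hat X_t(x)\to\hat W(x')$ for every $x'\in(x,x+\varepsilon)\setminus J$. Since $J$ is countable, we may let $x'\downarrow x$. \qed

\begin{remark}
In the December 2020 version of \cite{FM}, Lemma 4.11 also expresses $\hat W(x)$ as a constant times $e^{-\gamma T}$, where $T$ is a first passage time of the lineage, and Lemma 4.13 uses this to regularise the limit. That identity cannot hold as stated, since it would make $\hat W(x)$ bounded. Indeed, $\mathbb P(\hat W(x)>y)=\mathbb P(W(y)<x)>0$ for all $x,y>0$, because $W$ has no drift. As the proof above shows, Theorem \ref{main} does not depend on it.
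\end{remark}

\begin{thebibliography}{99}

\bibitem{Bertoin}
J.~Bertoin, \emph{Subordinators: examples and applications}, Lectures on Probability Theory and Statistics (Saint-Flour, 1997), Lecture Notes in Math. 1717, Springer, 1999, 1--91.

\bibitem{BLG}
J.~Bertoin and J.-F.~Le Gall, \emph{The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes}, Probab. Theory Related Fields \textbf{117} (2000), 249--266.

\bibitem{FJ}
J.~Fontbona and B.~Jourdain, \emph{A trajectorial interpretation of the dissipations of entropy and Fisher information for stochastic differential equations}, Ann. Probab. \textbf{44} (2016), 131--170.

\bibitem{FMM}
C.~Foucart, C.~Ma and B.~Mallein, \emph{Coalescences in continuous-state branching processes}, Electron. J. Probab. \textbf{24} (2019), no. 103, 1--52.

\bibitem{FM}
C.~Foucart and M.~M\"ohle, \emph{Asymptotic behaviour of ancestral lineages in subcritical continuous-state branching populations}, arXiv:2012.02857 (December 2020). Journal version: Stochastic Process. Appl. \textbf{150} (2022).

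\bibitem{Grey}
D.~R.~Grey, \emph{Asymptotic behaviour of continuous time, continuous state-space branching processes}, J. Appl. Probab. \textbf{11} (1974), 669--677.

\bibitem{Heyde}
C.~C.~Heyde, \emph{Extension of a result of Seneta for the super-critical Galton--Watson process}, Ann. Math. Statist. \textbf{41} (1970), 739--742.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{KMS}
I.~Karatzas, J.~Maas and W.~Schachermayer, \emph{Trajectorial dissipation and gradient flow for the relative entropy in Markov chains}, arXiv:2005.14177.

\bibitem{LPLG}
Y.~Li, A.~G.~Pakes, J.~Li and A.~Gu, \emph{The limit behavior of dual Markov branching processes}, J. Appl. Probab. \textbf{45} (2008), 176--189.

\bibitem{Pakes}
A.~G.~Pakes, \emph{Convergence rates and limit theorems for the dual Markov branching process}, J. Probab. Stat. (2017).

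\bibitem{Pavon}
M.~Pavon, \emph{Stochastic control and nonequilibrium thermodynamical systems}, Appl. Math. Optim. \textbf{19} (1989), 187--202.

\end{thebibliography}

\end{document}
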